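\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}

\begin{document}
\title{The optimal decay condition for gradient Gibbs measures on regular trees which break translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $\Z$-valued gradient models with transfer operator $Q$ on the Cayley tree of order $d\geq2$. Henning and K\"ulske constructed gradient Gibbs measures without translation invariance for summable $Q$. We show that $Q\in\ell^{(d+1)/2}$ suffices, as does $Q(j)=o(|j|^{-2/(d+1)})$, and that there are then continuum many extremal such measures as well as delocalized ones. This is optimal: the model $Q(j)=(1+|j|)^{-\beta}$ has a gradient Gibbs measure, of any kind, if and only if $\beta>2/(d+1)$. For concave potentials we give a necessary and sufficient condition for existence, and for summable $Q$ we characterize the height periods which occur.
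\end{abstract}

\noindent\textbf{Key words:} gradient Gibbs measure, regular tree, heavy tails, Ginibre inequality, Pohozaev identity.

\section{Introduction}
A homogeneous interaction can have inhomogeneous equilibrium states. The classical instance is Dobrushin's interface state for the low-temperature Ising model on $\Z^3$ \cite{Do72}. On regular trees such states are far more common. There the ferromagnetic Ising model has uncountably many of them as soon as it has more than one Gibbs measure, see \cite{BG90} and \cite[Chapter 12]{Ge11}.

This paper concerns integer-valued \textit{gradient models} on the tree in which every vertex has $d+1\geq3$ neighbors. Such a model is given by an even transfer operator
\[Q=e^{-\beta U}:\Z\to(0,\infty),\]
which weights the height increment along each edge. Its equilibrium states on the level of increments are the \textit{gradient Gibbs measures} (GGMs). We ask for which $Q$ there are GGMs that are not translation invariant (non-t.i.).

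Henning and K\"ulske \cite{HK23} proved that for every summable $Q$, and all sufficiently large $q$, there are delocalized non-t.i.\ GGMs of height period $q$. Their construction builds on \cite{KS17}. It starts by summing $Q$ over residue classes mod $q$, so summability is indispensable for it. Coquille, K\"ulske and Le Ny \cite{CKL23} obtained extremal inhomogeneous states for $p$-SOS models at low temperature and large degree.

For non-summable $Q$ the results known to us concern homogeneous Gibbs measures. These were constructed for $Q\in\ell^{(d+1)/2}$ at strong coupling in \cite{HK21,AHKM24}. Recently Abbondandolo and Majer \cite{AM26} removed the strong coupling assumption by a variational argument. They also showed that the model is well defined under the weaker condition $Q\in\ell^d$. This leaves the range between the exponents $\frac{d+1}{2}$ and $d$.

\subsection{Main statement}
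Informally, our main result is the following.

\medskip
\textit{If $Q\in\ell^{(d+1)/2}$, or if $Q(j)=o(|j|^{-2/(d+1)})$, then there are continuum many extremal non-t.i.\ GGMs, and there are delocalized non-t.i.\ GGMs. For $Q(j)=(1+|j|)^{-2/(d+1)}$ there is no GGM at all. See Theorems \ref{thm:main} and \ref{thm:log}.}

\medskip
The first half needs no assumption on the temperature or on the shape of $U$. The second half shows that its hypothesis is optimal, and also that the summability exponent in \cite{AM26} cannot be improved.

We complement this in three ways. If $U$ has bounded increments, then there is either no GGM or a continuum of extremal non-t.i.\ ones (Theorem \ref{thm:dich}). If $U$ is concave, the second alternative holds exactly when $u=Q*u^d$ has a positive solution in $\ell^{d+1}$ (Theorem \ref{thm:concave}). If $Q$ is summable, non-t.i.\ GGMs of period $q$ exist exactly when the associated $q$-state clock model has several Gibbs measures (Theorem \ref{thm:period}).

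\subsection{Ideas of the proof}
\subsubsection*{Hidden shifts on the edges.}
We replace the hidden clock model of \cite{KS17,HK23} by a hidden shift in $\{-1,0,1\}$ on every edge. On a tree every field of shifts is a gradient. Hence a Gibbs measure for the smoothed operator $K=Q*1_{\{-1,0,1\}}$ produces a GGM for $Q$, whether or not $Q$ is summable. A homogeneous Gibbs measure for $K$ is supplied by the variational method of \cite{AM26}.

The resulting GGM is invariant and mixing, but it retains information about the shifts and is therefore not extremal. Mixing then forces its extremal decomposition to be atomless and carried by non-t.i.\ states. For atomless decompositions of free states in finite-spin models, see \cite{GMRS20,CKL23b,JL26}.

\subsubsection*{Excluding all boundary conditions.}
To prove that there is no GGM we have to control arbitrarily irregular boundary conditions. For concave $U$ we show that the flat boundary condition concentrates an increment more than any other. The proof uses Ginibre's duplication of variables \cite{Gi70}. The inequality is an analogue of the sublattice monotonicity of Regev and Stephens-Davidowitz for discrete Gaussians \cite{RS17}, which was applied to height functions in \cite{AHPS21}.

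The same inequality makes the flat recursion monotone. So if any GGM exists, the recursion converges to a symmetric decreasing solution of $u=Q*u^d$ in $\ell^{d+1}$. A lattice version of Pohozaev's dilation argument \cite{Po65} rules out such solutions at and below the critical exponent.

\medskip
Section \ref{sec:def} fixes the setting, and Section \ref{sec:constr} presents the constructions by edge shifts. Section \ref{sec:exist} states the general results on existence and non-existence, which Section \ref{sec:appl} applies to two models. All proofs are collected in Section \ref{sec:proofs}.

\section{Definitions}\label{sec:def}
\subsection{Configurations and translations on the Cayley tree}
Let $\Gamma^d=(V,L)$ be the Cayley tree of order $d\geq2$, and let $\vec L$ be its set of oriented edges. We write $\Lambda\Subset V$ for finite subsets and $\partial\Lambda$ for the outer boundary. The space $\Omega^\nabla$ of \textit{gradient configurations} consists of the antisymmetric functions $\zeta:\vec L\to\Z$. It carries the product topology, and its coordinates are denoted by $\eta_b$. For $\omega\in\Z^V$ put $(\nabla\omega)_{(x,y)}=\omega_y-\omega_x$. Every $\zeta\in\Omega^\nabla$ is of this form.

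As in \cite{HK23}, we identify $V$ with the free product of $d+1$ groups of order two, and \textit{translations} are left multiplications. They act freely and transitively on $V$. So if $\Theta$ has infinite order, then $\Theta^n$ moves every finite set to infinity.

We call a measure on $\Omega^\nabla$ \textit{strongly non-t.i.}\ if it is invariant under no translation of infinite order. Such a measure is not invariant under any subgroup of translations of finite index.

Let $W_n$ be the total increment along a self-avoiding path of length $n$. Following \cite{HK23}, we call $\nu$ \textit{delocalized} if $\nu(W_n=k)\to0$ as $n\to\infty$. We require this uniformly in the path and in $k$.

\subsection{Specifications and gradient Gibbs measures}
A \textit{transfer operator} is an even function $Q=e^{-\beta U}:\Z\to(0,\infty)$, where $\beta>0$. For $\Lambda\Subset V$ let $\mathcal L_\Lambda\subset\Omega^\nabla$ be the group of gradients of integer-valued functions vanishing outside $\Lambda$. Put
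\[H_\Lambda(\zeta)=\prod_{b\in L:\,b\cap\Lambda\neq\emptyset}Q(\zeta_b),\qquad Z_\Lambda(\zeta)=\sum_{v\in\mathcal L_\Lambda}H_\Lambda(\zeta+v).\]
We call $Q$ \textit{admissible} if all $Z_\Lambda(\zeta)$ are finite. Every $Q\in\ell^d$ is admissible \cite[Section 1]{AM26}. Indeed, one can sum out the leaves successively, since a product of $d$ functions in $\ell^d$ lies in $\ell^1$ and $Q*\ell^1\subset\ell^d$.

For admissible $Q$, the kernel $\gamma'_\Lambda(\cdot\mid\zeta)$ is the probability measure on $\zeta+\mathcal L_\Lambda$ proportional to $H_\Lambda$. A \textit{GGM} is a probability measure $\nu$ on $\Omega^\nabla$ with $\nu\gamma'_\Lambda=\nu$ for all $\Lambda\Subset V$. This is the definition used in \cite{KS17,HK23}. \textit{Gibbs measures} on $\Z^V$ are defined by the same weights, and their gradients are GGMs.

Let $\mathcal T_\Lambda$ be the $\sigma$-algebra generated by the height differences between vertices outside $\Lambda$, and let $\mathcal T=\bigcap_\Lambda\mathcal T_\Lambda$. We use two standard facts, see \cite[Chapter 7]{Ge11} and, for abstract specifications, \cite{Dy78}. A GGM is extremal if and only if it is trivial on $\mathcal T$. For every GGM $\nu$, the regular conditional distribution $\Pi^\zeta=\nu(\cdot\mid\mathcal T)(\zeta)$ is an extremal GGM for $\nu$-almost every $\zeta$.

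\section{Two-layer construction with hidden edge shifts}\label{sec:constr}
\subsection{Background on homogeneous boundary laws}
Let $K$ be an admissible transfer operator, and suppose that
\begin{equation}\label{eq:bl}
u=K*u^d,\qquad u\in\ell^{d+1}(\Z),\quad u>0 .
\end{equation}
The matrix $P(i,j)=K(j-i)u(j)^d/u(i)$ is stochastic, and it is reversible for the probability vector $\pi$ proportional to $u^{d+1}$. The stationary tree-indexed Markov chain $\psi$ with this transition matrix is invariant under all automorphisms. For connected $\Lambda\Subset V$, its marginal on $\Lambda\cup\partial\Lambda$ is proportional to
\begin{equation}\label{eq:marg}
\prod_{b\cap\Lambda\neq\emptyset}K(\nabla\psi_b)\prod_{y\in\partial\Lambda}u(\psi_y)^d .
\end{equation}
Hence it is a Gibbs measure for $K$. This is the homogeneous case of Zachary's construction \cite{Za83}.

Our decay condition is
\begin{equation}\label{eq:W}
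\lim_{t\downarrow0}\ t^{\frac{d+1}{2}}\,\#\{j\in\Z: Q(j)>t\}=0. \tag{W}
\end{equation}
It holds if $Q\in\ell^{(d+1)/2}$, and also if $Q(j)=o(|j|^{-2/(d+1)})$. It implies $Q\in\ell^d$, because $\frac{d+1}2<d$.

\begin{pro}\label{pro:var}
If a transfer operator $K$ satisfies \eqref{eq:W}, then \eqref{eq:bl} has a solution.
\end{pro}
For $K\in\ell^{(d+1)/2}$ this is due to Abbondandolo and Majer \cite[Theorem A]{AM26}, and for power kernels see \cite{HLY15}. We use the same variational problem, together with the weak form of Young's inequality.

\subsection{From the smoothed model to gradient Gibbs measures}
Let $Q$ satisfy \eqref{eq:W} and put $K(j)=Q(j-1)+Q(j)+Q(j+1)$. Then $K$ satisfies \eqref{eq:W} too. Fix a solution $u$ of \eqref{eq:bl} and sample the Markov chain $\psi$. Given $\psi$, sample $\kappa\in\Omega^\nabla$ independently over the unoriented edges according to
\[\PP(\kappa_b=k\mid\psi)=\frac{Q(\nabla\psi_b-k)}{K(\nabla\psi_b)},\qquad k\in\{-1,0,1\}.\]
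Since $Q$ is even, this does not depend on the orientation of $b$. Fix $e\in\vec L$ and define
\[\bar\nu=\PP(\nabla\psi-\kappa\in\cdot\,),\qquad \nu^*=\PP(\nabla\psi-\kappa\in\cdot\mid\kappa_e=1).\]

\begin{pro}\label{pro:hidden}
The measures $\bar\nu$ and $\nu^*$ are delocalized GGMs for $Q$. Moreover:
\begin{itemize}
\item[i)] $\bar\nu$ is invariant under all automorphisms, is mixing under every translation of infinite order, and is not extremal.
\item[ii)] $\nu^*$ is strongly non-t.i.
\end{itemize}
\end{pro}
\begin{rk}
Delocalization in the above sense does not prevent a GGM from being the gradient of an inhomogeneous Gibbs measure, see \cite{LT24,HK24}. The proof shows that $\bar\nu$ and $\nu^*$ are of this kind.
\end{rk}

\subsection{Shifting a single edge}
If $U$ has bounded increments, a shift can be inserted into any GGM. For $b\in\vec L$ let $\tau_b:\Omega^\nabla\to\Omega^\nabla$ add $1$ to the increment along $b$ and leave the other unoriented edges unchanged. Put $D_b=Q(\eta_b+1)/Q(\eta_b)$ and
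\[\nu^b(F)=\frac{\nu(D_b\cdot F\circ\tau_b)}{\nu(D_b)}.\]
\begin{lemma}\label{lem:shift}
Let $Q$ be admissible and not summable, and let $\sup_j|U(j+1)-U(j)|<\infty$. If $\nu$ is an extremal GGM, then so is $\nu^b$. We have $\nu^b\neq\nu$, and $\nu^b\to\nu$ weakly as $b$ tends to infinity.
\end{lemma}

\section{Existence and non-existence theory for non-invariant GGMs}\label{sec:exist}
\subsection{Main results}
\begin{thm}\label{thm:main}
Let $d\geq2$ and let $Q$ be a transfer operator satisfying \eqref{eq:W}.
\begin{itemize}
\item[i)] There are continuum many extremal GGMs which are strongly non-t.i.
\item[ii)] There is a delocalized GGM which is strongly non-t.i., and there is a delocalized GGM which is invariant under all automorphisms.
\end{itemize}
\end{thm}
Theorem \ref{thm:log} below shows that \eqref{eq:W} can be replaced neither by $Q\in\ell^p$ for any $p>\frac{d+1}2$, nor by $Q(j)=O(|j|^{-2/(d+1)})$. When $U$ has bounded increments, the only obstruction to i) is the absence of any GGM.

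\begin{thm}\label{thm:dich}
Let $Q$ be admissible with $\sup_j|U(j+1)-U(j)|<\infty$. Then either there is no GGM, or there are continuum many extremal GGMs which are strongly non-t.i.
\end{thm}

We call $U$ \textit{concave} if its restriction to $\N_0$ is concave. If $Q$ is admissible, then $Q\in\ell^{d+1}$ and so $U(j)\to\infty$. A concave $U$ is therefore non-decreasing on $\N_0$ and has bounded increments.

\begin{thm}\label{thm:concave}
Let $Q$ be admissible and $U$ concave. The following are equivalent.
\begin{itemize}
\item[a)] There is a GGM.
\item[b)] There are continuum many extremal GGMs which are strongly non-t.i.
\item[c)] The equation $u=Q*u^d$ has a positive solution in $\ell^{d+1}(\Z)$.
\end{itemize}
\end{thm}
\begin{rk}
We do not know whether the alternative in Theorem \ref{thm:dich} persists for potentials which violate \eqref{eq:W} and also have unbounded increments.
\end{rk}

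\subsection{Comparison with the flat boundary condition}
The implication from a) to c) rests on the following inequality.
\begin{lemma}\label{lem:gin}
Let $Q$ be admissible and $U$ concave. For every $\Lambda\Subset V$, every subgroup $\mathcal M\subset\mathcal L_\Lambda$ and every $\zeta\in\Omega^\nabla$,
\[\gamma'_\Lambda(\zeta+\mathcal M\mid\zeta)\leq\gamma'_\Lambda(\mathcal M\mid0).\]
\end{lemma}
\begin{pro}\label{pro:flat}
Let $Q$ be admissible and not summable, and let $U$ be concave. If there is a GGM, then $u=Q*u^d$ has a positive solution in $\ell^{d+1}(\Z)$ which is even and non-increasing on $\N_0$.
\end{pro}

\subsection{An obstruction of Pohozaev type}
\begin{pro}\label{pro:poh}
Suppose that the transfer operator $Q$ satisfies
\begin{equation}\label{eq:poh}
\frac{(k+1)Q(k+1)-(k-1)Q(k-1)}{2}>\frac{d-1}{d+1}\,Q(k)\qquad\text{for all }k\in\N_0 .
\end{equation}
Then $u=Q*u^d$ has no positive solution in $\ell^{d+1}(\Z)$ which is even and non-increasing on $\N_0$.
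\end{pro}

\subsection{The exact set of height periods}
Let $Q$ be summable and $q\geq2$. The function $Q^q(\bar i)=\sum_{j\in\bar i}Q(j)$ on $\Z_q$ is the transfer operator of a \textit{clock model} on $\Z_q^V$. Its \textit{boundary laws} are the families $(\lambda_{xy})_{(x,y)\in\vec L}$ of positive functions on $\Z_q$ with
\begin{equation}\label{eq:blq}
\lambda_{xy}\propto\prod_{z\in\partial\{x\}\setminus\{y\}}Q^q*\lambda_{zx}.
\end{equation}
Each boundary law determines a Gibbs measure $\mu^\lambda$ of the clock model, and every extremal Gibbs measure arises in this way \cite[Chapter 12]{Ge11}.

Given a sample of $\mu^\lambda$, draw the integer increments independently from $Q$, conditioned on their residue classes. By \cite[Theorem 2 and Lemma 2]{HK23}, the result is a GGM $\nu^\lambda$ with
\begin{equation}\label{eq:edge}
\nu^\lambda(\eta_{(x,y)}=j)\propto Q(j)\sum_{s\in\Z_q}\lambda_{xy}(s)\lambda_{yx}(s+j).
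\end{equation}
These are the \textit{GGMs of period $q$}.

\begin{thm}\label{thm:period}
Let $Q$ be summable and $q\geq2$. There is a non-t.i.\ GGM of period $q$ if and only if the clock model with transfer operator $Q^q$ has more than one Gibbs measure.
\end{thm}
The sufficient condition in \cite[Theorem 4]{HK23} is $d\,|\hat Q(2\pi j/q)|>\hat Q(0)$ for some $1\leq j\leq q-1$, where $\hat Q(t)=\sum_nQ(n)\cos(nt)$. It holds for all large $q$. Section \ref{sub:sos} shows that it is not necessary.

\section{Applications: The logarithmic potential and the SOS-model}\label{sec:appl}
\subsection{The critical point of the logarithmic potential}
The potential $U(j)=\log(1+|j|)$ is the standard heavy-tailed example in \cite{HK21,AHKM24,AM26}. Its transfer operator is admissible for all $\beta>1/d$, and summable only for $\beta>1$.

\begin{thm}\label{thm:log}
Let $d\geq2$, and let $\beta>0$ be such that $Q(j)=(1+|j|)^{-\beta}$ is admissible.
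\begin{itemize}
\item[i)] If $\beta>\frac2{d+1}$, then all conclusions of Theorem \ref{thm:main} hold.
\item[ii)] If $\beta\leq\frac2{d+1}$, then there is no GGM, and in particular no Gibbs measure.
\end{itemize}
\end{thm}

\begin{rk}
Beyond \eqref{eq:W} the tail of $Q$ alone does not decide existence: every $Q\in\ell^d$ has a Gibbs measure once $Q(0)$ is made large enough.

To see this, we run the contraction argument of \cite{HK21} in $\ell^d$. Normalize $Q=1_{\{0\}}+R$ with $R(0)=0$ and $\|R\|_d=\varepsilon$. On the non-negative $v\in\ell^d(\Z\setminus\{0\})$ with $\|v\|_d\leq2\varepsilon$, consider the map
\[v\mapsto\frac{R+Q*v^d}{1+\sum_jR(j)v(j)^d}\bigg|_{\Z\setminus\{0\}} .\]
We have $\|Q*f\|_d\leq(1+\varepsilon)\|f\|_1$ and $\|v^d-\tilde v^d\|_1\leq d(4\varepsilon)^{d-1}\|v-\tilde v\|_d$. So for small $\varepsilon$ the map is a contraction of this set into itself. If $v$ is its fixed point, a multiple of $1_{\{0\}}+v$ solves \eqref{eq:bl} with $K=Q$.
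\end{rk}

\subsection{Period three in the SOS-model}\label{sub:sos}
Let $Q(j)=e^{-\beta|j|}$, $d=2$ and $q=3$. The clock model is the Potts model with $\theta=Q^3(\bar0)/Q^3(\bar1)=2\cosh\beta-1$. The criterion of \cite{HK23} requires $\cosh\beta>5/2$.

The constant family $\lambda=(t^2,1,1)$ solves \eqref{eq:blq} if $t>0$ and $t^2-(\theta-1)t+2=0$. Such a root $t\neq1$ exists as soon as $\theta\geq1+2\sqrt2$, and it gives a Gibbs measure with non-uniform marginals. By Theorem \ref{thm:period}, non-t.i.\ GGMs of period $3$ therefore exist already for $\cosh\beta\geq1+\sqrt2$.

\section{Proofs}\label{sec:proofs}
\subsection{Proofs for Section \ref{sec:constr}}
\begin{proof}[Proof of Proposition \ref{pro:var}]
Put $p=\frac{d+1}2$ and $r=\frac{d+1}d$, so that $\frac1p+\frac2r=2$ and $1<r<2$. For $J\geq0$ write $\|J\|_{p,\infty}=\sup_{t>0}t\,\#\{J>t\}^{1/p}$. The weak Young inequality \cite[Section 1.4]{Gr14} states that
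\[|\langle f,J*g\rangle|\leq C\|J\|_{p,\infty}\|f\|_r\|g\|_r ,\]
with $C$ depending only on $d$. Hence $M=\sup\{\langle g,K*g\rangle:\|g\|_r=1\}$ is finite and positive. Let $g_n\geq0$ be a maximizing sequence.

By \eqref{eq:W} we can write $K=K_1+K_2$, where $K_1=K1_{\{K>t\}}$ has finite support and $C\|K_2\|_{p,\infty}\leq M/2$. Then
\[\langle g_n,K*g_n\rangle\leq\|K_1\|_1\|g_n\|_2^2+M/2\leq\|K_1\|_1\|g_n\|_\infty^{2-r}+M/2,\]
so $\liminf\|g_n\|_\infty>0$. After shifting the $g_n$ and passing to a subsequence, $g_n\to g$ pointwise, with $a:=\|g\|_r^r\in(0,1]$.

The remainders $h_n=g_n-g$ tend to $0$ weakly in $\ell^r$, so $\langle h_n,K*g\rangle\to0$. By the Brezis--Lieb lemma \cite{BL83}, $\|h_n\|_r^r\to1-a$. Therefore
\[M=\langle g,K*g\rangle+\lim_n\langle h_n,K*h_n\rangle\leq M\bigl(a^{2/r}+(1-a)^{2/r}\bigr).\]
As $2/r>1$, this forces $a=1$, and $g$ is a maximizer. Since the $\ell^r$-norm is differentiable away from $0$, we obtain $K*g=Mg^{1/d}$. In particular $g>0$, and $u=M^{-1/(d-1)}g^{1/d}$ solves \eqref{eq:bl}.
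\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:hidden}]
\textit{Gibbs property.} By \eqref{eq:marg}, the joint marginals of $(\psi,\kappa)$ are proportional to
\begin{equation}\label{eq:joint}
\prod_{b\cap\Lambda\neq\emptyset}Q(\nabla\psi_b-\kappa_b)\prod_{y\in\partial\Lambda}u(\psi_y)^d .
\end{equation}
So for any $\Lambda\Subset V$, given $\kappa$ and the values of $\psi$ outside $\Lambda$, the law of $\psi$ in $\Lambda$ is proportional to $H_\Lambda(\nabla\psi-\kappa)$. Write $\kappa=\nabla S$, with $S$ vanishing at a fixed vertex. We have shown that $\psi-S$ is distributed according to a Gibbs measure for $Q$, conditionally on any event of positive probability which depends only on $\kappa$. In particular $\bar\nu$ and $\nu^*$ are GGMs.

\textit{Delocalization.} On an edge with $\nabla\psi_b=0$, the conditional law of $\kappa_b$ is a fixed measure $m$ with support $\{-1,0,1\}$. Let $N_n$ be the number of such edges on a path of length $n$. Given $\psi$, the increment $W_n$ is a constant minus the sum of the independent variables $\kappa_b$ along the path. Convolution does not increase the largest atom of a distribution, so
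\[\bar\nu(W_n=k)\leq\mathbb E\,\|m^{*N_n}\|_\infty .\]
The right side depends neither on $k$ nor on the path. It tends to $0$, since $N_n\to\infty$ by the ergodic theorem for $P$. The claim for $\nu^*$ follows from $\nu^*\leq\bar\nu/\PP(\kappa_e=1)$.

\textit{Mixing.} The law $\PP$ is invariant under automorphisms by construction. The matrix $P$ is positive and has a stationary distribution, so
\[\varepsilon_l:=\sum_i\pi(i)\|P^l(i,\cdot)-\pi\|_1\to0.\]
By the Markov property along the connecting path, two events for $(\psi,\kappa)$ which depend on finite subtrees at distance $l$ have covariance at most $\varepsilon_l$ in modulus. Hence $\PP$ is mixing under every translation $\Theta$ of infinite order, and so is $\bar\nu$. It also follows that $\Theta^n\nu^*\to\bar\nu$ weakly.

\textit{The two measures differ.} By \eqref{eq:joint},
\[\nu^*(\eta_e=j)\propto Q(j)A(j+1),\qquad A(j)=\sum_iu(i)^du(i+j)^d .\]
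Since $0\neq u^d\in\ell^2$, the Cauchy--Schwarz inequality gives $A(2)<A(0)$. Thus $\nu^*(\eta_e=1)<\nu^*(\eta_e=-1)$. Under $\bar\nu$ these two probabilities agree, because an automorphism reverses $e$. So $\nu^*\neq\bar\nu$.

Together with $\Theta^n\nu^*\to\bar\nu$, this proves ii). Finally, $\bar\nu$ is a non-trivial mixture of $\nu^*$ and the GGM obtained by conditioning on $\kappa_e\neq1$. Hence it is not extremal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $\Lambda\Subset V$ contain an endpoint of $b$. The map $\tau_b$ sends $\zeta+\mathcal L_\Lambda$ bijectively onto $\tau_b\zeta+\mathcal L_\Lambda$, and $H_\Lambda\circ\tau_b=D_bH_\Lambda$. Hence, for bounded measurable $F$,
\[\gamma'_\Lambda(D_b\cdot F\circ\tau_b\mid\zeta)=\gamma'_\Lambda(D_b\mid\zeta)\,\gamma'_\Lambda(F\mid\tau_b\zeta).\]
The last factor is $\mathcal T_\Lambda$-measurable in $\zeta$. Integrating against $\nu$ gives $\nu^b(F)=\nu^b(\gamma'_\Lambda F)$. By consistency of the kernels, $\nu^b$ is a GGM. It is trivial on $\mathcal T$, because $\tau_b$ preserves this $\sigma$-algebra and $D_b>0$.

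Write $\nu(\eta_b=j)=Q(j)A(j)$. Then $\nu^b(\eta_b=j)=cQ(j)A(j-1)$ with a constant $c>0$. If $\nu^b=\nu$, then $A(j)=A(0)c^j$, so $\sum_jQ(j)c^j<\infty$. As $Q$ is even and $c^j+c^{-j}\geq2$, this would make $Q$ summable.

Finally, $C^{-1}\leq D_b\leq C$ for a constant $C$. Let $B$ be a cylinder event and $\Lambda\Subset V$. If $b$ is disjoint from $\Lambda$ and $B$ does not depend on $\eta_b$, then
\[|\nu^b(B)-\nu(B)|\leq C^2\,\nu\bigl(|\nu(B\mid\mathcal T_\Lambda)-\nu(B)|\bigr).\]
The right side tends to $0$ as $\Lambda\uparrow V$, by tail triviality and backward martingale convergence.
\end{proof}

\subsection{Proofs for Section \ref{sec:exist}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Part ii) is contained in Proposition \ref{pro:hidden}. For part i), let $\Pi^\zeta=\bar\nu(\cdot\mid\mathcal T)(\zeta)$, and let $\Theta$ be a translation of infinite order. Since $\Theta$ preserves $\bar\nu$ and $\mathcal T$, we have $\Pi^{\Theta\zeta}=\Theta\Pi^\zeta$ almost surely. Consider the event
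\[E_\Theta=\{\zeta:\Pi^{\Theta\zeta}=\Pi^\zeta\}.\]
It is $\Theta$-invariant up to a null set, so by mixing it has probability $0$ or $1$. Suppose it had probability $1$. Then $\Pi^\zeta(B)$ would be $\Theta$-invariant, hence almost surely equal to $\bar\nu(B)$, for every cylinder event $B$. This is impossible, because $\bar\nu$ is not extremal.

Thus $\bar\nu(E_\Theta)=0$. There are countably many translations, so $\Pi^\zeta$ is almost surely an extremal, strongly non-t.i.\ GGM.

The law of $\Pi$ has no atom. Otherwise some event $D=\{\Pi=\nu_0\}$ has positive probability. By mixing, so does $D\cap\Theta^{-n}D\subset E_{\Theta^n}$ for large $n$, a contradiction. An atomless probability measure on a Polish space can only be carried by Borel sets with the cardinality of the continuum. This proves i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
For summable $Q$ apply Theorem \ref{thm:main}. So let $Q$ be non-summable, and suppose that there is a GGM. Then the set $\mathcal E$ of extremal GGMs is non-empty.

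We first check that $\mathcal E$ is Polish in the weak topology. Let $B$ range over the countably many events which prescribe finitely many increments, and let $\Lambda_n\uparrow V$. The functions $\gamma'_{\Lambda}(B\mid\cdot)$ are bounded and local, so the GGMs form a closed set of probability measures. By backward martingale convergence, a GGM $\nu$ is extremal if and only if
\[\inf_n\nu\bigl(|\gamma'_{\Lambda_n}(B\mid\cdot)-\nu(B)|\bigr)=0\quad\text{for all }B.\]
The expression under the infimum is continuous in $\nu$. Hence $\mathcal E$ is a $G_\delta$ set, and therefore Polish.

By Lemma \ref{lem:shift}, $\mathcal E$ has no isolated points. For a translation $\Theta$ of infinite order, let $\mathcal E_\Theta$ be the closed set of $\Theta$-invariant elements of $\mathcal E$. If $\nu\in\mathcal E_\Theta$, then no $\nu^b$ lies in $\mathcal E_\Theta$. Indeed, otherwise
\[\nu^b=\Theta^n(\nu^b)=\nu^{\Theta^nb}\to\nu,\]
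which contradicts $\nu^b\neq\nu$. As the $\nu^b$ accumulate at $\nu$, the set $\mathcal E_\Theta$ is nowhere dense.

By Baire's theorem, the complement of $\bigcup_\Theta\mathcal E_\Theta$ in $\mathcal E$ is an uncountable $G_\delta$ set. So it has the cardinality of the continuum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gin}]
\textit{Step 1.} We show that the kernel $(s,s')\mapsto Q(s+s')Q(s-s')$ is positive semidefinite on $\Z$ and on $\Z+\frac12$.

The potential $U$ is the pointwise limit of $U_R(j)=U(\min(|j|,R))$. As $U_R$ is concave and non-decreasing on $\N_0$, we have
\[U_R(j)=U(R)-\sum_{l=1}^Rc_l\,(l-|j|)_+\qquad\text{with }c_l\geq0 .\]
Let $\chi_s$ be the sum of the indicator functions of the two intervals of length $l$ centered at $s$ and at $-s$. Then
\[(l-|s+s'|)_++(l-|s-s'|)_+=\tfrac12\int_{\mathbb R}\chi_s\chi_{s'}\]
is positive semidefinite. By Schur's product theorem, so is the exponential of any non-negative combination of such kernels. This proves the claim for $e^{-\beta U_R}$, and we let $R\to\infty$.

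\textit{Step 2.} Write $\mathcal L=\mathcal L_\Lambda$ and $H=H_\Lambda$. After multiplication by $Z_\Lambda(\zeta)Z_\Lambda(0)$, the assertion is that the absolutely convergent sum
\[\sum_{v,v'\in\mathcal L}H(\zeta+v)H(v')\bigl(1_{\mathcal M}(v')-1_{\mathcal M}(v)\bigr)\]
is non-negative. Substitute $v=a+a'$ and $v'=a-a'$. Then $(a,a')$ runs over the pairs in $\frac12\mathcal L$ which lie in a common coset of $\mathcal L$. Fix such a coset. On it, the summand is a product of the following kernels in $(a,a')$.

For each edge $b$ meeting $\Lambda$ there is the factor $Q(s+s')Q(s-s')$, with $s=a_b+\zeta_b/2$ and $s'=a'_b+\zeta_b/2$. It is positive semidefinite by Step 1. The remaining factor is
\[1_{\mathcal M}(a-a')-1_{\mathcal M}(a+a')=\tfrac12\bigl\langle\delta_{[a]}-\delta_{[-a]},\,\delta_{[a']}-\delta_{[-a']}\bigr\rangle ,\]
where $[a]$ is the class of $a$ modulo $\mathcal M$ and the scalar product is that of $\ell^2(\frac12\mathcal L/\mathcal M)$. It is positive semidefinite as well.

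By Schur's theorem the summand is a positive semidefinite kernel on the coset. Its sum over all pairs is therefore non-negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:flat}]
Fix an edge $e=(y,x)$. Let $T_n$ be the set of vertices on the side of $x$ at distance at most $n$ from $y$. Define
\[f_0=Q,\qquad f_{n+1}=Q*f_n^d,\qquad u_n=f_n/f_n(0).\]
For $n\geq1$, $f_n(i)$ is the partition function in $T_n$ with height $i$ at $y$ and height $0$ at the other boundary vertices. So it is finite.

The class of non-negative even functions which are non-increasing on $\N_0$ is closed under powers and convolutions. For convolutions it suffices to check this on indicators of symmetric intervals. Hence every $u_n$ lies in this class, and $0<u_n\leq1$.

\textit{Monotonicity in $n$.} Apply Lemma \ref{lem:gin} with $\Lambda=T_{n+1}$ and $\mathcal M=\mathcal L_{T_n}$, and with $\zeta$ equal to $-i$ on $e$ and to $0$ on all other edges. The left side equals $Q(0)^{d^{n+1}}f_n(i)/f_{n+1}(i)$, and the right side is the same expression at $i=0$. This gives $u_n\leq u_{n+1}$.

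Thus $u_n$ increases to a limit $u\leq1$. Moreover
\[Q*u_n^d=c_nu_{n+1},\qquad c_n=\sum_iQ(i)u_n(i)^d\geq Q(0),\]
and $c_n$ increases to some $c\leq\infty$.

\textit{A bound for all boundary conditions.} Let $\Lambda_n$ consist of the vertices within distance $n$ of $\{x,y\}$, and let $\mathcal M=\{v\in\mathcal L_{\Lambda_n}:v_e=0\}$. Given $\zeta$ and $k$, we can add an element of $\mathcal L_{\Lambda_n}$ to $\zeta$ so that $\zeta_e=k$. This does not change $\gamma'_{\Lambda_n}(\cdot\mid\zeta)$. Lemma \ref{lem:gin} then yields
\begin{equation}\label{eq:bound}
\gamma'_{\Lambda_n}(\eta_e=k\mid\zeta)\leq\gamma'_{\Lambda_n}(\eta_e=0\mid0)=\frac{Q(0)\sum_iu_n(i)^{2d}}{\sum_iu_n(i)^d\,(Q*u_n^d)(i)}\leq\frac{Q(0)}{c_n}\,\frac{\sum_iu_n(i)^{2d}}{\sum_iu_n(i)^{d+1}} .
\end{equation}
If $\nu$ is a GGM, integration against $\nu$ shows that the right side is at least $\max_k\nu(\eta_e=k)>0$ for every $n$.

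\textit{The limit.} The last quotient in \eqref{eq:bound} is at most $1$, so $c<\infty$. By monotone convergence $Q*u^d=cu$. Since $Q$ is not summable, $\sum_iQ(i)u(i)^d=c$ and the monotonicity of $u$ imply that $u(i)\to0$ as $|i|\to\infty$. For every $\varepsilon>0$ the set $\{u>\varepsilon\}$ is therefore finite, and
\[\sum_iu_n(i)^{2d}\leq\#\{u>\varepsilon\}+\varepsilon^{d-1}\sum_iu_n(i)^{d+1}.\]
If $\sum_iu(i)^{d+1}$ were infinite, the right side of \eqref{eq:bound} would thus tend to $0$. Hence $u\in\ell^{d+1}$, and $c^{-1/(d-1)}u$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concave}]
Clearly b) implies a), and the converse is Theorem \ref{thm:dich}. Under c), the Markov chain \eqref{eq:marg} with $K=Q$ is a Gibbs measure, which gives a). Finally, a) implies c) by Proposition \ref{pro:flat} if $Q$ is not summable. If $Q$ is summable, c) holds by Proposition \ref{pro:var}.
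\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:poh}]
Let $g\geq0$ be even and non-increasing on $\N_0$, put $f=Q*g$, and define
\[S(g)=\sum_{n\in\Z}\bigl(n+\tfrac12\bigr)\bigl(g(n)-g(n+1)\bigr)\,\frac{f(n)+f(n+1)}2 .\]
All terms are non-negative. If $g$ has finite support, summation by parts gives
\[S(g)=\sum_ng(n)\Bigl[\frac{f(n)}2+\frac{f(n+1)+f(n-1)}4+n\,\frac{f(n+1)-f(n-1)}2\Bigr].\]
Insert $f(n)=\sum_mQ(n-m)g(m)$. The function $k\mapsto Q(k+1)-Q(k-1)$ is odd. By symmetrizing in $n$ and $m$, we may therefore replace the factor $n$ in the last term by $(n-m)/2$. We obtain
\begin{equation}\label{eq:psi}
S(g)=\langle g,\Psi*g\rangle,\qquad\Psi(k)=\frac{Q(k)}2+\frac{(k+1)Q(k+1)-(k-1)Q(k-1)}4 .
\end{equation}
The function $\Psi$ is even, and \eqref{eq:poh} says that $\Psi>\frac d{d+1}Q$ everywhere.

Now suppose that $u$ is a solution as in the statement. Put $g=u^d$, so that $f=u$ and $I:=\langle g,Q*g\rangle=\sum_nu(n)^{d+1}<\infty$. The finitely supported functions $g_N=(g-g(N))_+$ increase to $g$, and $S(g)\geq S(g_N)$ term by term. By \eqref{eq:psi} and monotone convergence,
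\begin{equation}\label{eq:lower}
S(g)\geq\langle g,\Psi*g\rangle>\frac d{d+1}\,I .
\end{equation}

On the other hand, for $a\geq b\geq0$ we have
\[\frac d{d+1}\bigl(a^{d+1}-b^{d+1}\bigr)-\bigl(a^d-b^d\bigr)\frac{a+b}2=d\int_b^at^{d-1}\Bigl(t-\frac{a+b}2\Bigr)\,\mathrm dt\geq0 .\]
Applying this to each term of $S(g)$ gives
\[S(g)\leq\frac d{d+1}\sum_{n\in\Z}\bigl(n+\tfrac12\bigr)\bigl(u(n)^{d+1}-u(n+1)^{d+1}\bigr)=\frac d{d+1}\,I .\]
In the last summation by parts the boundary terms vanish, because $u^{d+1}$ is summable and monotone on $\N_0$. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Suppose that the clock model has a unique Gibbs measure. Then every $\mu^\lambda$ equals the measure of the boundary law $\lambda\equiv1$. So every $\nu^\lambda$ has i.i.d.\ increments and is translation invariant.

Suppose now that it has several Gibbs measures, hence several extremal ones. Then there is a boundary law $\lambda$ for which some function $\lambda_{xy}$ is non-constant. By \eqref{eq:blq}, there is an edge $(z,x)$ such that $f=Q^q*\lambda_{zx}$ is non-constant.

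We build a new boundary law $\tilde\lambda$ by placing different solutions on different branches, as in \cite{BG90}. Fix a vertex $\rho$ with neighbors $x_0,\dots,x_d$, and consider first the edges pointing towards $\rho$. On each of the branches through $(x_0,\rho)$ and $(x_1,\rho)$, copy the values of $\lambda$ from the branch behind $(z,x)$. On the remaining $d-1\geq1$ branches put $\tilde\lambda\equiv1$. On the edges pointing away from $\rho$, define $\tilde\lambda$ recursively by \eqref{eq:blq}.

Then $\tilde\lambda_{x_0\rho}=\lambda_{zx}$ and $\tilde\lambda_{\rho x_0}\propto f$. For the edge $(x_0,\rho)$, the sum in \eqref{eq:edge} is a function of $j\in\Z_q$ whose Fourier coefficients are proportional to $\overline{\hat\lambda_{zx}(t)}\hat f(t)$. There is $t\neq0$ with $\hat f(t)\neq0$, and then also $\hat\lambda_{zx}(t)\neq0$. So the sum is non-constant, and the increment along this edge does not have the law $Q/\|Q\|_1$.

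On every edge of the branch through $x_2$, one of the two functions in \eqref{eq:edge} is constant. There the increment does have the law $Q/\|Q\|_1$. Some translation maps $(x_0,\rho)$ into that branch, so $\nu^{\tilde\lambda}$ is not translation invariant.
\end{proof}

\subsection{Proofs for Section \ref{sec:appl}}
\begin{proof}[Proof of Theorem \ref{thm:log}]
For $\beta>\frac2{d+1}$ we have $Q\in\ell^{(d+1)/2}$, and Theorem \ref{thm:main} applies.

Let $\beta\leq\frac2{d+1}$. Then $Q$ is not summable and $U$ is concave. By Propositions \ref{pro:flat} and \ref{pro:poh}, it suffices to verify \eqref{eq:poh}. Note that $1-\beta\geq\frac{d-1}{d+1}$.

For $k=0$ the left side of \eqref{eq:poh} is $2^{-\beta}>1-\beta$. For $k\geq1$ it is the average over $[k-1,k+1]$ of the derivative of $h(t)=t(1+t)^{-\beta}$. This derivative,
\[h'(t)=(1-\beta)(1+t)^{-\beta}+\beta(1+t)^{-\beta-1},\]
is convex on $[0,\infty)$. Hence the average is at least $h'(k)>(1-\beta)Q(k)$.
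\end{proof}

\end{document}
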